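\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Cos}{Cos}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ord}{ord}
\newcommand{\OG}{\mathcal{OG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bb}{\mathbf{e}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Problem}{Problem}
\theoremstyle{definition}
\newtheorem{Construction}{Construction}

\title{The Socles of Basic Tetravalent Oriented Graphs of Cycle Type}
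\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\Gamma,G)$ be a basic pair in the family $\OG(4)$ of connected tetravalent $G$-oriented ($G$-half-arc-transitive) graphs. Suppose that it has cyclic normal quotients, no two of them independent, and that the longest has length $r$. Poznanovi\'c and Praeger proved that $\soc(G)\cong T^k$ for a simple group $T$, gave upper bounds for $k$ in terms of $r$, and asked whether the largest bound, $k\leq r2^r$, is tight for $r\geq4$. We show that it is attained for every $r\geq3$ and every nonabelian simple group $T$. We also replace each case of their theorem by a necessary and sufficient condition, and so determine exactly which pairs $(k,r)$ occur.
\end{abstract}

\section{Introduction}

A finite simple graph $\Gamma$ is \emph{$G$-oriented}, where $G\leq\Aut(\Gamma)$, if $G$ has one orbit on vertices, one on edges and two on arcs. We write $\OG(4)$ for the family of such pairs $(\Gamma,G)$ with $\Gamma$ connected of valency $4$. For $N\unlhd G$, the \emph{normal quotient} $\Gamma_N$ has the $N$-orbits as vertices, two of them being adjacent when an edge of $\Gamma$ joins them. Al-bar, Al-kenani, Muthana, Praeger and Spiga \cite{global} showed that $\Gamma_N$ either yields another member of $\OG(4)$, or is \emph{degenerate}, meaning that it is $K_1$, $K_2$ or a cycle $\mathbf C_r$ with $r\geq3$. A pair is \emph{basic} if $\Gamma_N$ is degenerate whenever $N\neq1$. Every member of $\OG(4)$ is a normal cover of a basic pair.

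If a basic pair has no cyclic normal quotient, then $G$ is quasiprimitive or biquasiprimitive, and $\soc(G)\cong T^k$ with $T$ simple. The possible values of $k$ are known: they are $1,2$ in the first case \cite{global} and $1,2,4,8$ in the second \cite{biquasi}. The other basic pairs are of \emph{cycle type}. Let $\tilde N$ denote the kernel of the action of $G$ on $\Gamma_N$. A quotient $\Gamma_N\cong\mathbf C_r$ is \emph{oriented} if $G/\tilde N$ is cyclic, and \emph{unoriented} if $G/\tilde N$ is the dihedral group $D_r$ of order $2r$. Two cyclic quotients $\Gamma_L,\Gamma_N$ are \emph{independent} if $\Gamma_{\tilde L\cap\tilde N}$ is not a cycle. Such quotients were analysed in \cite{cyclic}, and the basic pairs having them were classified in \cite{independent}.

The remaining basic pairs were studied by Poznanovi\'c and Praeger \cite{PP}. For each of them the cyclic normal quotients are all oriented or all unoriented, and the pair is accordingly of \emph{oriented-cycle type} or of \emph{unoriented-cycle type}. We say that it has \emph{parameters} $(T,k,r)$ if $\soc(G)\cong T^k$ with $T$ simple and its longest cyclic normal quotient is $\mathbf C_r$. For the oriented type, \cite[Theorem 1.1]{PP} gives $k\leq r2^r$ if $T$ is nonabelian and $k\leq r$ if $|T|$ is an odd prime, and it identifies $\Gamma$ with one of the graphs of \cite{highly} if $|T|=2$. For the unoriented type it gives $k\leq2r$ if $T$ is nonabelian and $k\leq r-1$ otherwise. The bound $r2^r$ was shown to be attained only for $r=3$, and \cite[Problem 1]{PP} asks whether it is tight for $r\geq4$.

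Our main result gives the exact set of values of $k$ in every case. We write $\ord_e(p)$ for the multiplicative order of $p$ modulo $e$, and we count $1$ as a power of $2$. The \emph{order} of a polynomial $f$ with $f(0)\neq0$ is the least $o\geq1$ such that $f$ divides $x^o-1$.

\begin{Theorem}\label{main}
Let $r\geq3$ and $k\geq1$, and let $p$ be a prime.
\begin{enumerate}[1.]
\item A basic pair of oriented-cycle type with parameters $(T,k,r)$ exists
\begin{enumerate}[(a)]
\item for some nonabelian $T$ if and only if $k=2^jd$, where $d\mid r$ and $j\geq0$ is the degree of a divisor of $(x^{r/d}-1)^d$ in $\F_2[x]$;
\item for $T=\Z_p$, $p$ odd, if and only if $k=d\cdot\ord_e(p)$, where $d\mid r$, $p\nmid r/d$, and either $e=2r/d$, or $e=r/d$ and $d$ is not a power of $2$;
\item for $T=\Z_2$ if and only if $k$ is the degree of a polynomial in $\F_2[x]$ whose order is the odd part of $r$.
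\end{enumerate}
\item A basic pair of unoriented-cycle type with parameters $(T,k,r)$ exists
\begin{enumerate}[(a)]
\item for some nonabelian $T$ if and only if $k\mid 2r$;
\item for $T=\Z_p$ if and only if either $p\nmid r$ and $k=2\ell$, where $\ell\geq1$ is least with $p^\ell\equiv\pm1\pmod r$, or $p=2$, $k=1$ and $r$ is a power of $2$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

In Case 1(a) it was known that $k$ divides $r2^r$ \cite[Theorem 4.9]{PP}, but not every divisor occurs. For instance, when $r=5$ the divisors $4$ and $8$ of $160$ are impossible and the other ten all occur. Taking $d=j=r$ solves \cite[Problem 1]{PP}. For this value of $k$ the simple group may be prescribed.

\begin{Theorem}\label{tight}
For every nonabelian finite simple group $T$ and every $r\geq3$, there is a basic pair of oriented-cycle type with parameters $(T,r2^r,r)$.
\end{Theorem}

In Case 2(a) we can also say which groups $T$ occur.

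\begin{Theorem}\label{unorT}
Let $T$ be a nonabelian finite simple group and let $r\geq3$. If there is a basic pair of unoriented-cycle type with parameters $(T,k,r)$, then one of the following holds:
\begin{enumerate}[(i)]
\item $k$ is an even divisor of $2r$, and $\Out(T)$ has an element of order $2r/k$;
\item $k=r$, or $k=r/2$ and $|\Out(T)|$ is even;
\item $k\mid r$, $r/k\geq3$, and $\Out(T)$ has a subgroup $D_{r/k}$.
\end{enumerate}
The converse holds for all $T$ if $k\geq2$, and for all but finitely many $T$ if $k=1$.
\end{Theorem}

The possible exceptions for $k=1$ come from a theorem of Fulman, Garzoni and Guralnick \cite{FGG} on sufficiently large simple groups. The introduction of \cite{FGG} reports a result of Burness, Guralnick and Harper which would remove them. We have not seen its proof and do not use it.

We do not determine the groups $T$ that occur for each pair $(k,r)$ in Case 1(a). There the choice of $T$ is restricted by more than $\Out(T)$: Proposition~\ref{rank} shows that no family of simple groups with automorphism groups of bounded $2$-rank can realise all these pairs.

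The main new content lies in the nonabelian cases. The graphs in Case 1(b) were described by Kuzman, Malni\v c and Poto\v cnik \cite{KMP}, extending work of Gardiner and Praeger \cite{GP}, and those in Case 1(c) by Praeger \cite{highly}. In these two cases our task is only to extract the values of $k$ for basic pairs. Case 2(b) sharpens \cite[Theorem 5.8]{PP}.

After some preliminaries, we obtain the necessary conditions in Sections~\ref{secOri} and~\ref{secUnori}. Section~\ref{secProof} combines them with the constructions, which are given in Section~\ref{secConst}.

\section{Preliminaries}

Groups act on the right, and maps are composed from left to right.

\subsection{Vertex Stabilisers and Cyclic Normal Quotients}

We use two known results. For the first, see the proofs of \cite[Lemma 6.2]{global} and \cite[Theorem 4.9]{PP}. The second is \cite[Lemmas 3.1, 4.2, 4.3 and Proposition 5.1]{PP}.

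\begin{Proposition}\label{stab}
Let $(\Gamma,G)\in\OG(4)$ and let $\alpha$ be a vertex. Then $|G_\alpha|=2^t$ with $t\geq1$, and there are elements $h,g$ with the following properties, where $h_i:=h^{g^i}$. The group $\langle h_0,\dots,h_{i-1}\rangle$ has order $2^i$ for $i\leq t$, and equals $G_\alpha$ for $i=t$. Moreover $G=\langle h,g\rangle$ and $g^{-1}\notin G_\alpha gG_\alpha$.
\end{Proposition}

\begin{Proposition}\label{known}
Let $(\Gamma,G)$ be basic with parameters $(T,k,r)$, and let $N=\soc(G)$. Then $\Gamma_N\cong\mathbf C_r$.
\begin{enumerate}[(a)]
\item For the oriented type, $\tilde N=NG_\alpha$, and every nontrivial normal subgroup of $G$ contained in $\tilde N$ has the same orbits as $N$. If $T\not\cong\Z_2$, then $N$ is a minimal normal subgroup of $G$.
\item For the unoriented type, $N$ is a minimal normal subgroup of $G$, $G/N\cong D_r$, and $G_\alpha$ has order $2$ and maps onto a subgroup generated by a reflection.
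\end{enumerate}
\end{Proposition}

\subsection{Simple Groups and Generation}

The next statement is a form of Scott's Lemma \cite[Section 4.4]{PS}.

\begin{Lemma}\label{scott}
Let $N=\prod_{\omega\in\Omega}T_\omega$ be a nonabelian minimal normal subgroup of $G$, with each $T_\omega$ simple. Let $X<G$ be a proper subgroup such that $XN=G$ and $X\cap N$ projects onto some $T_\omega$. Then $X\cap N=\prod_BD_B$, where $B$ runs over a $G$-invariant partition of $\Omega$ into blocks of size at least $2$, and $D_B$ is a full diagonal subgroup of $\prod_{\omega\in B}T_\omega$.
\end{Lemma}

The remaining results of this section depend on the classification of finite simple groups.

\begin{Proposition}\label{gen}
Let $T$ be a nonabelian finite simple group, and let $y_1,y_2\in\Aut(T)$.
\begin{enumerate}[(a)]
\item \emph{\cite{BGH}} If every proper quotient of a finite group $G$ is cyclic, then every nontrivial element of $G$ belongs to a generating pair.
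\item \emph{\cite{MQR}} At least $53/90$ of the pairs in $Ty_1\times Ty_2$ generate $\langle T,y_1,y_2\rangle$.
\item \emph{\cite[Theorem 1.1]{FGG}} If $T$ is of Lie type and of sufficiently large order, and $y_1\neq1$, then $\langle y_1,y\rangle=\langle T,y_1,y_2\rangle$ for some $y\in Ty_2$.
\end{enumerate}
\end{Proposition}

In \cite{MQR}, part (b) is stated as a conditional probability for $2$-generated almost simple groups. Our form follows because $\langle T,y_1,y_2\rangle$ is $2$-generated \cite{DL}, and the number of generating pairs does not depend on the generating pair of cosets \cite{Ga}.

\begin{Lemma}\label{invol}
Let $T$ be a nonabelian finite simple group. Then $|\Out(T)|\leq|T|/30$, and $\iota^2=1$ has at most $|T|/2$ solutions in $\Aut(T)$.
\end{Lemma}

\begin{proof}
The group $A=\Aut(T)$ has at most $|A|^{0.41}$ conjugacy classes \cite[Proposition 5.3]{FG}. By the Frobenius--Schur formula and the Cauchy--Schwarz inequality, the number of solutions is at most $\sum_\chi\chi(1)\leq|A|^{0.705}$. It is therefore enough to have $|\Out(T)|^{0.705}\leq|T|^{0.295}/2$. For $|T|\geq4096$, this inequality and the first assertion both follow from $|\Out(T)|\leq\log_2|T|$, see \cite{Kohl}. They also hold for the ten smaller groups, since $|\Out(T)|=2$ when $|T|\in\{60,168\}$, while the others have $|T|\geq360$ and $|\Out(T)|\leq4$.
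\end{proof}

\begin{Lemma}\label{dihout}
Let $T$ be a nonabelian finite simple group such that $\Out(T)$ contains $D_m$ with $m\geq3$. Then $\Out(T)$ has a subgroup $D_m$ in which some reflection is the image of an involution of $\Aut(T)$.
\end{Lemma}

\begin{proof}
Since $\Out(T)$ is nonabelian, $T$ is of Lie type. By \cite[Theorem 2.5.12]{GLS} we have $\Out(T)=O\rtimes B$, where $O$ consists of the diagonal automorphisms and $B$ lifts isomorphically to $\Aut(T)$, and there are two possibilities.

In the first, $O$ is cyclic, $B$ is abelian, and some involution $\gamma\in B$ inverts $O$. If $|O|$ is odd, then every involution is conjugate into $B$ and we are done. Suppose that $|O|$ is even, and write a rotation of order $m$ as $\rho=o\beta$ with $o\in O$ and $\beta\in B$. As $\rho^2$ is a commutator, $\beta^2=1$. Since $o^\beta$ is an odd power of $o$, the element $\rho^2=oo^\beta$ is a square in $O$. Thus $m$ divides $|O|$, and $O\langle\gamma\rangle$ contains a suitable subgroup.

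In the second, $\Out(T)$ is $S_3\times\Phi$, $D_4\times\Phi$ or $S_4\times\Phi$ with $\Phi$ cyclic, and $B$ is $S_3\times\Phi$, $S_2\times\Phi$ or $S_3\times\Phi$ respectively. The image of $D_m$ in $\Phi$ has order at most $2$, so $m\in\{3,4,6\}$, and $|\Phi|$ is even if $m=6$. If $m\neq4$, then $B$ contains $D_m$. If $m=4$, then $O\cong\Z_2^2$ and we take $O\langle\gamma\rangle$ for a graph automorphism $\gamma$ of order $2$.
\end{proof}

\section{Oriented-Cycle Type}\label{secOri}

Throughout this section $(\Gamma,G)$ is basic of oriented-cycle type with parameters $(T,k,r)$, and $h,g$ are as in Proposition~\ref{stab}. We put $N=\soc(G)$ and $M=\tilde N/N$, and bars denote images in $G/N$. When $N$ is semiregular, the group $M$ was shown to be elementary abelian in \cite[Lemma 4.7]{PP}, following \cite{PoPo}. We need this for arbitrary $N$.

\begin{Lemma}\label{module}
For some $s\geq0$ the group $M$ is elementary abelian with basis $\bar h_0,\dots,\bar h_{s-1}$. With $x$ acting as $\bar g$, it is isomorphic to $\F_2[x]/(f)$ for a divisor $f$ of $x^r-1$. If $s\geq1$, then $\langle\bar h_0,\dots,\bar h_{s-2}\rangle$ is core-free in $G/N$.
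\end{Lemma}

\begin{proof}
Put $M_i=\langle\bar h_0,\dots,\bar h_{i-1}\rangle$, and let $s$ be least with $M_s=M$. It exists because $\tilde N=NG_\alpha$, and we may assume that $s\geq1$. If $\bar h_i\in M_i$, then $M_i$ contains every $\bar h_j$ and so equals $M$. Hence, for $i<s$, we have $|M_{i+1}:M_i|=2$ by Proposition~\ref{stab}, and $\bar g$ does not normalise $M_i$ unless $i=0$.

For $1\leq i<s$, the group $M_i\cap M_i^{\bar g^{-1}}$ is thus a proper subgroup of $M_i$ containing $M_{i-1}$, so it equals $M_{i-1}$. It follows by induction that $M_{s-1}$ is core-free. Its conjugates have index $2$ in $M$, so $M$ is elementary abelian. Finally, $\bar h$ generates $M$ as a module, and $\bar g^r\in M$ acts trivially.
\end{proof}

\subsection{Oriented-Cycle Type: nonabelian socle}

Write $N=T_1\times\dots\times T_k$. Let $H$ be the stabiliser of $T_1$ in $G/N$, and put
\[
W=H\cap M,\qquad 2^j=|M:W|,\qquad d=|G/N:HM|.
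\]

\begin{Theorem}\label{orinon}
We have $k=2^jd$ and $d\mid r$, and $j$ is the degree of a divisor of $(x^{r/d}-1)^d$ in $\F_2[x]$.
\end{Theorem}

\begin{proof}
The first two assertions are clear. The subgroup $W$ is normalised by $HM=M\langle\bar g^d\rangle$. By Lemma~\ref{module}, $M/W$ is then a quotient of $\F_2[x]/(x^r-1)$ as a module for $x^d$. On the latter space $x^d$ permutes the monomials in $d$ cycles of length $r/d$, so its characteristic polynomial is $(x^{r/d}-1)^d$. This is divisible by the characteristic polynomial on $M/W$, which has degree $j$.
\end{proof}

The next result explains why Theorem~\ref{main}, Case 1(a), cannot be realised by any fixed list of small groups. Its parameters are permitted by that theorem, as one sees from the divisor $(x^d-1)^d/(x-1)^\delta$.

\begin{Proposition}\label{rank}
Let $\delta\geq2$, and suppose that $r=d^2$ and $k=2^{r-\delta}d$ for a prime $d>2^\delta$. If $T$ is nonabelian, then $\Aut(T)$ contains $\Z_2^{\delta-1}$.
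\end{Proposition}

\begin{proof}
As $r$ is odd, $d$ has its previous meaning and $j=r-\delta$. Let $s$ and $f$ be as in Lemma~\ref{module}. Then $(x^r-1)/f$ has degree $r-s\leq\delta$, whereas every nonlinear irreducible factor of $x^r-1$ has degree at least $\ord_d(2)>\delta$. Hence $s\geq r-1$ and $\dim W\geq\delta-1$. The group $S=\langle h_0,\dots,h_{s-1}\rangle$ is a complement to $N$ in $\tilde N$. It suffices to show that $N_S(T_1)\cong W$ acts faithfully on $T_1$.

Let $\Sigma$ be the digraph on the right cosets of $S$ with arcs $Sy\to Sgy$ for $y\in G$. It is connected and has in- and out-valency $2$. It is a regular $N$-cover of the digraph $\Delta$ obtained by doubling each arc of the directed cycle on $\Z_r$. By the last assertion of Lemma~\ref{module}, $M$ embeds in the group $\F_2^r$ of automorphisms of $\Delta$ that fix every vertex.

The quotient $\Sigma_1$ of $\Sigma$ by $T_2\times\dots\times T_k$ is a regular $T$-cover of $\Delta$. Let $U$ consist of the elements of $\F_2^r$ that lift to $\Sigma_1$. An element of $M$ lifts exactly when it preserves the corresponding subgroup of the fundamental group of $\Delta$, that is, when it normalises $T_2\times\dots\times T_k$. Thus $U\cap M=W$, and so $\dim U\leq r-j=\delta$.

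Let $\tilde U$ be the group of all lifts of elements of $U$. Then $C=C_{\tilde U}(T)$ embeds in $U$. Choose $z\in\tilde Ng^d$ normalising $T_1$. It acts on $\Sigma_1$, and it acts on $U$ by shifting coordinates through $d$ places. This shift has order dividing $d$, and $d\nmid|\GL_\delta(2)|$. Hence $z$ centralises $U$, and therefore also $C$.

Suppose that $1\neq w\in S$ centralises $T_1$. Then $w$ gives an element of $C$ fixing a vertex, so it fixes the fibre over $0$ pointwise. As it commutes with $z$, it fixes the fibres over $0,d,2d,\dots$ pointwise. These fibres cut $\Sigma_1$ into $d$ segments. Acting as $w$ on one segment and trivially on the others defines an element of $\tilde U$. The image of $w$ in $U$ is nonzero and has period $d$, so we obtain $d$ independent vectors in $U$. This contradicts $d>\delta$.
\end{proof}

\subsection{Oriented-Cycle Type: abelian socle}

\begin{Theorem}\label{oriab}
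If $T$ is abelian, then $k$ is as in Case 1(b) or 1(c) of Theorem~$\ref{main}$.
\end{Theorem}

\begin{proof}
Suppose first that $T=\Z_p$ with $p$ odd. Then $S=G_\alpha\cong M$ is an elementary abelian Sylow $2$-subgroup of $\tilde N$, so $G=NQ$ with $Q=N_G(S)$. The subgroup $N\cap Q$ is normal in $G$, and it is not $N$ because $S$ is not normal in $G$. Hence $G=N\rtimes Q$. Since $C_Q(N)$ is normal in $G$ and meets $\soc(G)$ trivially, $N$ is a faithful irreducible $\F_pQ$-module. Write $Q=S\langle\sigma\rangle$.

By Clifford's Theorem, $N$ is the direct sum of $d$ weight spaces for $S$, permuted cyclically by $\sigma$, where $d\mid r$. The element $z=\sigma^d$ preserves each weight space, so it commutes with $S$ and is central in $Q$. Thus $\K=\F_p[z]$ is a field, the order $e$ of $z$ is coprime to $p$, and $[\K:\F_p]=\ord_e(p)$. For a weight vector $v$, the sum $\bigoplus_{i<d}\K v^{\sigma^i}$ is a submodule. Hence $k=d\cdot\ord_e(p)$.

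The order of $z$ modulo $S$ is $r/d$, so $e\in\{r/d,2r/d\}$. Suppose that $e=r/d$ and that $d$ is a power of $2$. Then $\sigma$ centralises an involution of $S$, which is central in $Q$ and so acts as $-1$. Since $\langle z\rangle\cap S=1$, the integer $e$ is odd. Therefore $\ord_e(p)=\ord_{2e}(p)$, and Case 1(b) holds.

Now let $T=\Z_2$, so that $\tilde N$ is a $2$-group. Take a minimal normal subgroup $Z$ of $G$ inside $Z(\tilde N)$. It is transitive on each $\tilde N$-orbit, and a transitive abelian group is its own centraliser. So $\tilde N$ and $Z$ induce the same group on each orbit, and $\tilde N$ is elementary abelian. The normal closure of $h$ contains $G_\alpha$ and has the same orbits as $\tilde N$, so it equals $\tilde N$. Thus $\tilde N\cong\F_2[x]/(f)$ with $f\mid x^r-1$.

Since $N$ is the socle of this module, $k$ is the degree of the product $f_0$ of the distinct irreducible factors of $f$. Let $o$ be the order of $f$, so that the order of $f_0$ is the odd part of $o$. The element $g^o$ is central in $G$, and its order is divisible by $r/o$. As $\soc(G)$ is a $2$-group, $r/o$ is a power of $2$. Hence Case 1(c) holds.
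\end{proof}

\section{Unoriented-Cycle Type}\label{secUnori}

Now let $(\Gamma,G)$ be basic of unoriented-cycle type with parameters $(T,k,r)$, and let $N=\soc(G)$.

\subsection{Unoriented-Cycle Type: nonabelian socle}

\begin{Theorem}\label{unornon}
If $T$ is nonabelian, then one of (i)--(iii) of Theorem~$\ref{unorT}$ holds.
\end{Theorem}

\begin{proof}
The stabiliser $H$ of a simple factor of $N$ has index $k$ in $G/N\cong D_r$, and its action on that factor gives a homomorphism $\theta:H\to\Out(T)$. The core of $\ker\theta$ induces inner automorphisms on every factor, so it is trivial because $C_G(N)=1$. Every group of rotations is normal in $D_r$, so $\theta$ is injective on the rotations in $H$.

If $H$ contains only rotations, then (i) holds. Otherwise $|H|=2m$ with $m=r/k$. If $m\leq2$, then (ii) holds. If $m\geq3$, then $H\cong D_m$ has no normal subgroup generated by a reflection, so $\theta$ is injective and (iii) holds.
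\end{proof}

\subsection{Unoriented-Cycle Type: abelian socle}

\begin{Lemma}\label{dihrep}
Let $r\geq3$. The group $D_r$ has a faithful irreducible module over $\F_p$ if and only if $p\nmid r$. Every such module has dimension $2\ell$, where $\ell\geq1$ is least with $p^\ell\equiv\pm1\pmod r$.
\end{Lemma}

\begin{proof}
A normal $p$-subgroup acts trivially on an irreducible module, so $p\nmid r$ is necessary. If $p\nmid r$, induce a faithful irreducible module of the rotation subgroup $\langle\rho\rangle$. Any irreducible constituent of the result is faithful.

Let $V$ be faithful and irreducible. No nontrivial rotation fixes a nonzero vector, so an eigenvalue $\zeta$ of $\rho$ has order $r$. The endomorphism $\rho+\rho^{-1}$ commutes with $D_r$, and so generates a field $\K\cong\F_p(\zeta+\zeta^{-1})$. This field has degree $\ell$, since $\zeta^{p^i}+\zeta^{-p^i}=\zeta+\zeta^{-1}$ exactly when $\zeta^{p^i}=\zeta^{\pm1}$. If $v$ is an eigenvector of a reflection, then $\K v+\K v^\rho$ is a submodule. So $\dim_\K V\leq2$, with equality because $D_r$ is nonabelian.
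\end{proof}

\begin{Theorem}\label{unorab}
If $T=\Z_p$, then $k$ is as in Case 2(b) of Theorem~$\ref{main}$.
\end{Theorem}

\begin{proof}
If $p=2$ and $r$ is a power of $2$, then $G$ is a $2$-group and $k=1$. In the other cases we show that $N$ has a complement. Any complement acts faithfully and irreducibly on $N=\soc(G)$, so Lemma~\ref{dihrep} then completes the proof.

Take $h,g$ as in Proposition~\ref{stab}. Replacing $g$ by $hg$ if necessary, we may assume that $gN$ is a reflection. Then $1\neq g^2\in N$, since $g^{-1}\notin G_\alpha gG_\alpha$.

Suppose that $p$ is odd. Then $g$ has order $2p$, and $D=\langle h,g^p\rangle$ is a dihedral group with $DN=G$. If $D=G$, then $\langle g\rangle$ is normal in $G$, which is impossible as $gN$ is a reflection. So $D$ is a complement, by the minimality of $N$.

Suppose that $p=2$, and let $Y\neq1$ be the largest subgroup of odd order in $\langle hg\rangle$. It is a Hall subgroup of the normal subgroup $NY$, so $G=NN_G(Y)$. Since $\soc(G)$ is a $2$-group, $N_G(Y)\neq G$. Thus $N_G(Y)$ is a complement.
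\end{proof}

\section{Proofs of Theorems \ref{main}--\ref{unorT}}\label{secProof}

Table~\ref{tab} lists the results which establish necessity and sufficiency in each case. The constructions in Section~\ref{secConst} do not depend on the present section.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Statement & Necessity & Existence\\
\hline
Theorem~\ref{main}, 1(a) & Theorem~\ref{orinon} & Lemmas~\ref{jzero} and~\ref{allk}\\
Theorem~\ref{main}, 1(b) & Theorem~\ref{oriab} & Lemma~\ref{exodd}\\
Theorem~\ref{main}, 1(c) & Theorem~\ref{oriab} & Lemma~\ref{extwo}\\
Theorem~\ref{main}, 2(b) & Theorem~\ref{unorab} & Lemma~\ref{exunab}\\
Theorem~\ref{tight} & --- & Lemma~\ref{extight}\\
Theorem~\ref{unorT} & Theorem~\ref{unornon} & Lemma~\ref{exunnon}\\
\hline
\end{tabular}
\caption{Where each assertion is proved.}\label{tab}
\end{table}

Only Case 2(a) of Theorem~\ref{main} remains. Each condition in Theorem~\ref{unorT} implies that $k\mid2r$. Conversely, take $T=\PSL_r(p)$ for a sufficiently large prime $p\equiv1\pmod r$, so that $\Out(T)\cong D_r$. Every even divisor $k$ of $2r$ satisfies (i), and every odd divisor satisfies (ii) or (iii). \qed

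\section{Constructions of basic pairs}\label{secConst}

Throughout this section $r\geq3$.

\subsection{Coset Graphs in $\OG(4)$}

For $S<G$ and $g\in G$, the graph $\Cos(G,S,g)$ has the right cosets of $S$ as vertices, and its edges are the pairs $\{Sy,Sgy\}$ with $y\in G$. Together with $G$ it forms a member of $\OG(4)$ provided that $S$ is core-free, $G=\langle S,g\rangle$, $|S:S\cap S^g|=2$ and $g^{-1}\notin SgS$; see \cite[Section 5]{global}. The following is a variant of \cite[Lemma 7.2]{PP}.

\begin{Lemma}\label{recognise}
Let $G=\langle S,g\rangle$ and $\Gamma=\Cos(G,S,g)$.
\begin{enumerate}[(a)]
\item Suppose that $S$ is core-free and $|S:S\cap S^g|=2$. Suppose also that $K\unlhd G$ has index $r$, and that $LS=K$ for every minimal normal subgroup $L$ of $G$. Then $(\Gamma,G)$ is basic of oriented-cycle type.
\item Suppose that $G$ has a unique minimal normal subgroup $N$, that $G/N\cong D_r$, and that $S=\langle h\rangle$, where $h^2=1\neq g^2$ and $hN,gN$ are reflections. Then $(\Gamma,G)$ is basic of unoriented-cycle type.
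\end{enumerate}
In both cases the longest cyclic normal quotient is $\mathbf C_r$.
\end{Lemma}

\begin{proof}
In (a), $gK$ generates $G/K$ and $SgS\subseteq Kg\neq Kg^{-1}$. In (b), $hN$ and $gN$ do not commute. So $S\cap S^g=1$, and $g$ is the only element of $SgS$ in the coset $Ng=Ng^{-1}$. In both cases, therefore, $(\Gamma,G)\in\OG(4)$.

All minimal normal subgroups of $G$ have the same orbits, and the corresponding quotient is an $r$-cycle, oriented in (a) and unoriented in (b). The quotient by any nontrivial normal subgroup is a normal quotient of this cycle, so it is degenerate and has at most $r$ vertices. The kernels of any two cyclic quotients both contain $\soc(G)$, so their intersection is nontrivial and also defines a cycle.
\end{proof}

\begin{Lemma}\label{split}
Let $G=N\rtimes Q$, where $N$ is the unique minimal normal subgroup of $G$, and $Q=S\langle\sigma\rangle$ with $S\unlhd Q$ of index $r$. Let $n\in N$ satisfy $|S:C_S(n)|=2$, and put $g=n\sigma$.
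\begin{enumerate}[(a)]
\item If $\langle S,g\rangle=G$, then Lemma~$\ref{recognise}$(a) applies with $K=NS$.
\item If $n$ has odd order and is inverted by some $y\in S$, then $\langle S,g\rangle=\langle n,Q\rangle$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $S\cap N=1$, the subgroup $S$ is core-free and $S\cap S^g=(S\cap S^n)^\sigma=C_S(n)^\sigma$. This proves (a). For (b), note that $gSg^{-1}=nSn^{-1}$, so $\langle S,g\rangle$ contains $nyn^{-1}y^{-1}=n^2$.
\end{proof}

\subsection{Constructions with Abelian Socle}

\begin{Lemma}\label{exodd}
All the parameters in Case 1(b) of Theorem~$\ref{main}$ occur.
\end{Lemma}

\begin{proof}
Let $\zeta$ be a primitive $e$th root of unity over $\F_p$, let $\K=\F_p(\zeta)$, and let $N=\K^d$ have basis $v_0,\dots,v_{d-1}$. Define a linear map $\sigma$ by $v_i\mapsto v_{i+1}$ for $i<d-1$ and $v_{d-1}\mapsto\zeta v_0$. Under conjugation by $\sigma$, the group $E$ of diagonal matrices with entries $\pm1$ is the module $\F_2[x]/(x^d-1)$.

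If $e=2r/d$, put $S=E$. Otherwise $d=2^ad'$ with $d'>1$ odd, and we let $S$ be the submodule isomorphic to $\F_2[x]/(f)$, where $f=((x^{d'}-1)/(x-1))^{2^a}$. Here $f$ has order $d$, and $-1\notin S$ because $f(1)\neq0$. The group $S\cap\langle\sigma\rangle=S\cap\langle\zeta\rangle$ has order $2$ in the first case and $1$ in the second. As $|\sigma|=de$, the group $Q=S\langle\sigma\rangle$ satisfies $|Q:S|=r$ in both cases.

Since $S\neq1$ and $\sigma$ induces an automorphism of order $d$ on $S$, the characters of $S$ on the lines $\K v_i$ are nontrivial and distinct. These lines are permuted transitively by $\sigma$, and each is irreducible over $\F_p$ under $\sigma^d=\zeta$. So $N$ is a faithful irreducible $\F_pQ$-module of dimension $k$. Now apply Lemma~\ref{split} to $N\rtimes Q$ with $n=v_0$.
\end{proof}

\begin{Lemma}\label{extwo}
All the parameters in Case 1(c) of Theorem~$\ref{main}$ occur.
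\end{Lemma}

\begin{proof}
Let $r'$ be the odd part of $r$, and let $f_0$ have degree $k$ and order $r'$. Then $f_0$ is squarefree, and $f=f_0^{r/r'}$ has order $r$ and degree $m\geq2$. Let $K=\F_2[x]/(f)$, let $g$ be multiplication by $x$, and put $G=K\rtimes\langle g\rangle$. Let $S$ be the hyperplane of $K$ spanned by $1,\dots,x^{m-2}$.

Considering degrees, we see that $S$ contains no nonzero submodule. So $S$ is core-free, $|S:S\cap S^g|=2$ and $G=\langle S,g\rangle$. Since $C_G(K)=K$, each minimal normal subgroup $L$ of $G$ lies in $K$, and $LS=K$. Thus Lemma~\ref{recognise}(a) applies, and $\soc(G)\cong\Z_2^k$.
\end{proof}

\begin{Lemma}\label{exunab}
All the parameters in Case 2(b) of Theorem~$\ref{main}$ occur.
\end{Lemma}

\begin{proof}
Suppose that $p\nmid r$. Let $N$ be a faithful irreducible $\F_pD_r$-module, let $G=N\rtimes D_r$, and let $h,h'$ be reflections generating $D_r$. Choose $v\in N$ with $v^{h'}\neq-v$ and put $g=vh'$. Then $g^2$ is a nontrivial element of $N$, so $G=\langle h,g\rangle$.

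Suppose that $p=2$ and $r$ is a power of $2$. Take the semidihedral group $G=\langle\rho,h\mid\rho^{2r}=h^2=1,\ \rho^h=\rho^{r-1}\rangle$ and $g=h\rho$. Then $g^2=\rho^r$ generates $\soc(G)$.

In both cases Lemma~\ref{recognise}(b) applies.
\end{proof}

\subsection{Constructions with Nonabelian Socle}

\subsubsection{The bound $r2^r$ is attained}

We index the coordinates of $\F_2^r$ by $\Z_r$, and let $\sigma$, of order $r$, act by $(w^\sigma)_i=w_{i-1}$. The next construction follows the plan of \cite[Construction 4]{PP}, which treats $r=3$.

\begin{Construction}\label{conTight}
Let $T$ be a nonabelian finite simple group. By Proposition~\ref{gen}(a), $T=\langle a,b\rangle$ with $|a|=2$, and necessarily $|b|>2$. Put $c_0=a$, $c_1=\dots=c_{r-2}=b$ and $c_{r-1}=b^{\pm1}$, with the sign chosen so that $c_1\cdots c_{r-1}\neq1$.

Let $S=\F_2^r$ and $Q=S\rtimes\langle\sigma\rangle$. Let $N$ be the group of functions $f:Q\to T$, with $Q$ acting by $f^\eta(\omega)=f(\omega\eta^{-1})$, and let $G=N\rtimes Q$. Define $n\in N$ by
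\[
n(\sigma^iw)=c_i^{w_0}\qquad(i\in\Z_r,\ w\in S),
\]
where $w_0$ is read as the integer $0$ or $1$. Put $g=n\sigma$ and $\Gamma=\Cos(G,S,g)$.
\end{Construction}

\begin{Lemma}\label{extight}
The pair $(\Gamma,G)$ in Construction~$\ref{conTight}$ is basic of oriented-cycle type with parameters $(T,r2^r,r)$.
\end{Lemma}

\begin{proof}
The group $N\cong T^{r2^r}$ is the unique minimal normal subgroup of $G$, and $C_S(n)=\{w:w_0=0\}$. By Lemma~\ref{split}(a), it suffices to show that $X=\langle S,g\rangle$ equals $G$. Clearly $XN=G$.

Choose $y\in S$ with $y_0=1$. Then $u=nyn^{-1}y$ lies in $X\cap N$, and $u(\sigma^iw)=c_i^{2w_0-1}$. The elements $g^r$ and $u_i=g^iug^{-i}$ also lie in $X\cap N$. For $w\in S$ put $\epsilon_i=w_{-i}$, so that $n(w\sigma^i)=c_i^{\epsilon_i}$, and put $P_i=c_0^{\epsilon_0}\cdots c_{i-1}^{\epsilon_{i-1}}$. Since $(gfg^{-1})(\omega)=n(\omega)f(\omega\sigma)n(\omega)^{-1}$ for $f\in N$, we obtain
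\[
g^r(w)=P_r,\qquad u_i(w)=P_i\,c_i^{2\epsilon_i-1}P_i^{-1}\quad(0\leq i<r).
\]
At the identity of $Q$ these values are $g^r(1)=1$ and $u_i(1)=c_i^{-1}$. In particular, $X\cap N$ projects onto the factor indexed by $1$.

Suppose that $X\neq G$. By Lemma~\ref{scott} there are $\omega\neq1$ in $Q$ and $\phi\in\Aut(T)$ such that $f(\omega)=f(1)^\phi$ for all $f\in X\cap N$. Taking $f=u$ shows that $u(\omega)$ is an involution, so $\omega=w$ is a nonzero element of $S$. Taking $f=g^r$ gives $P_r=1$, and hence $\epsilon_0=0$ because $a\notin\langle b\rangle$.

Now every $P_i$ is a power of $b$. Taking $f=u_i$ gives $b^\phi=b^{1-2\epsilon_i}$ for $1\leq i<r$. As $|b|>2$, these $\epsilon_i$ are all equal, and as $w$ is nonzero they all equal $1$. Then $P_r=c_1\cdots c_{r-1}\neq1$, a contradiction.
\end{proof}

\subsubsection{The other values of $k$ for the oriented type}

Let $d$ and $j$ be as in Case 1(a) of Theorem~\ref{main}, and put $m=r/d$.

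\begin{Lemma}\label{jzero}
If $j=0$, then the parameters $(T,d,r)$ occur for every nonabelian simple group $T$ such that $\Out(T)$ has an element of order $m$, for example $T=\PSL_2(5^m)$.
\end{Lemma}

\begin{proof}
Let $y\in\Aut(T)$ have order $m$ modulo $T$. Let $G\leq\Aut(T)\wr S_d$ be generated by $N=T^d$ and $(y,1,\dots,1)(1\,2\,\dots\,d)$. Then $N$ is the unique minimal normal subgroup of $G$, and $G/N$ is cyclic of order $r$. For an involution $h\in N$, Proposition~\ref{gen}(a) gives $g$ with $G=\langle h,g\rangle$. Apply Lemma~\ref{recognise}(a) with $S=\langle h\rangle$ and $K=N$.
\end{proof}

From now on $j\geq1$. Write the given divisor of $(x^m-1)^d$ as $f_0\cdots f_{d-1}$, where each $f_i$ divides $x^m-1$. Let $R=\F_2[x]/(x^r-1)$, and let $R_0$ be the subring generated by $x^d$. The subspace $W_0=\bigoplus_{i<d}x^if_i(x^d)R_0$ has codimension $j$ in $R$ and is invariant under $x^d$. Let $I$ be the largest ideal contained in $W_0$. The module $R/I$ is isomorphic to an ideal of $R$.

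Identifying $R$ with $\F_2^r$, the images of $R/I$ and $W_0/I$ are subgroups $W<S\leq\F_2^r$ with the following properties. The group $S$ is $\sigma$-invariant, $W$ is $\sigma^d$-invariant, $|S:W|=2^j$, and $W$ contains no nonzero $\sigma$-invariant subgroup. Put
\[
Q=S\rtimes\langle\sigma\rangle,\qquad H=W\rtimes\langle\sigma^d\rangle,
\]
so that $|Q:H|=2^jd$. We shall build a simple group with generators indexed by $\Z_r$ whose group of symmetries in $Q$ is exactly $H$. The idea is to record the vectors of $W$ in binary trees.

\begin{Construction}\label{conAll}
We first define a set $\Lambda$ and permutations $b_i,c_i$ of it, for $i\in\Z_r$. Start with a point $\infty$ and points $(i,t)$ for $i\in\Z_r$ and $t\in\{\pm1,\pm2\}$, and let $b_i$ be the $5$-cycle
\[
b_i=\bigl(\infty,\ (i,1),\ (i,2),\ (i,-2),\ (i,-1)\bigr).
\]
Suppose that $d\mid i$. Call a binary word $\epsilon$ of length $l$, where $1\leq l\leq r$, \emph{$i$-good} if either $l=1$ or $\epsilon=w_iw_{i+1}\dots w_{i+l-1}$ for some $w\in W$. Write $[i;0]=(i,1)$ and $[i;1]=(i,-1)$. For each $i$-good word $\epsilon$ of length $l$, add two new points $[i;\epsilon0]$ and $[i;\epsilon1]$, and give the $3$-cycle
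\[
\bigl([i;\epsilon],\ [i;\epsilon0],\ [i;\epsilon1]\bigr)
\]
the \emph{colour} $i+l\in\Z_r$. Let $\Lambda$ be the set of all these points. Distinct $3$-cycles of the same colour are disjoint. For each $i\in\Z_r$, let $c_i$ be the product of those of colour $i$.

Choose a prime $p>|\Lambda|$, put $q=p^m$, and let $\xi$ generate $\F_q^*$. Let $\F_q^\Lambda$ have basis $(\bb_\alpha)$ and coordinate functions $(\bb_\alpha^*)$, and let $V$ be the subspace of vectors with coordinate sum $0$. We regard $\Alt(\Lambda)$ as a subgroup of $\SL(V)$. For $v\in V$ and a linear form $\varphi$ with $\varphi(v)=0$, let $\tau(\varphi,v)\in\SL(V)$ be the map $y\mapsto y+\varphi(y)v$. If $i=dt$, put
\[
u_i=\tau\bigl(\bb^*_{(i+1,2)}+\bb^*_{(i+1,-2)},\ \xi^{p^t}v_i\bigr),\qquad
v_i=\bb_{[i;00]}+\bb_{[i;01]}-\bb_{[i;10]}-\bb_{[i;11]}.
\]
If $d\nmid i$, put $u_i=1$. Finally, let $a_i$ be the image of $b_ic_iu_i$ in $T=\PSL(V)$.
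\end{Construction}

The permutations $b_i$ and $c_i$ have disjoint supports. Since $r\geq3$, both of them fix the six points appearing in the definition of $u_i$. So $b_i,c_i,u_i$ commute, and their images in $T$ are powers of $a_i$. The order of $a_i$ is $15p$ if $d\mid i$, and $15$ otherwise.

\begin{Lemma}\label{tuple}
In Construction~$\ref{conAll}$ the elements $a_i$ generate $T$. For $\eta=w\sigma^e\in Q$, there is an automorphism of $T$ with
\[
a_i\mapsto a_{i+e}^{(-1)^{w_i}}\qquad\text{for all }i\in\Z_r
\]
if and only if $\eta\in H$. This automorphism is inner only if $\eta\in W$.
\end{Lemma}

\begin{proof}
\emph{Generation.} The group $Y$ generated by all the $b_i$ and $c_i$ is transitive on $\Lambda$. It contains the commutator of $b_0$ and $b_1$, which is a $3$-cycle moving $\infty$ and two points of the form $(0,t)$ and $(1,t')$. Let $\Lambda'$ be a maximal subset of $\Lambda$ containing these three points and satisfying $\Alt(\Lambda')\leq Y$. Each generator $y$ of $Y$ fixes one of the three points. So $\Lambda'$ meets $\Lambda'^y$, and $Y$ contains $\Alt(\Lambda'\cup\Lambda'^y)$. Hence $\Lambda'$ is $Y$-invariant, and $Y=\Alt(\Lambda)$.

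Let $X=\langle Y,u_0\rangle$. Take a $3$-cycle $\pi$ which moves $[0;00]$ but none of the other five points involved in $u_0$. Then $u_0(u_0^\pi)^{-1}$ has the form
\[
\tau\bigl(\bb_\gamma^*+\bb_\delta^*,\ \xi(\bb_\alpha-\bb_\beta)\bigr)
\]
with $\alpha,\beta,\gamma,\delta$ distinct. As $Y$ is $4$-transitive, $X$ contains all elements of this form. The map $\tau(\varphi,v)$ is additive in $\varphi$, the prime $p$ is odd, and
\[
2\bb_\gamma^*=(\bb_\gamma^*+\bb_\delta^*)+(\bb_\gamma^*+\bb_{\delta'}^*)-(\bb_\delta^*+\bb_{\delta'}^*).
\]
So $X$ contains $\tau(\bb_\gamma^*,\xi(\bb_\alpha-\bb_\infty))$ for all distinct $\alpha,\gamma\neq\infty$. In the basis $(\bb_\alpha-\bb_\infty)_{\alpha\neq\infty}$ of $V$, these are all the elementary matrices with off-diagonal entry $\xi$. Taking commutators gives those with entry $\xi^i$ for every $i\geq1$. Thus $X=\SL(V)$, and the $a_i$ generate $T$.

\emph{Elements of $H$ give automorphisms.} Let $w\in W$ act on $\Lambda$ by fixing $\infty$, sending $(i,t)$ to $(i,(-1)^{w_i}t)$, and adding $w_iw_{i+1}\dots$ letter by letter to the word $\epsilon$ in $[i;\epsilon]$. This preserves good words, and it conjugates $b_i$ and $c_i$ to their $(-1)^{w_i}$th powers. It does the same to $u_i$, because it fixes the linear form defining $u_i$ and multiplies $v_i$ by $(-1)^{w_i}$.

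Since $W$ is $\sigma^d$-invariant, replacing $i$ by $i+d$ also permutes $\Lambda$. Let $\rho$ be the semilinear map of $V$ which permutes the coordinates in this way and raises them to the $p$th power. It conjugates $b_i,c_i,u_i$ to $b_{i+d},c_{i+d},u_{i+d}$. So the automorphism required for $w\sigma^{dt}\in H$ is induced by $w\rho^t$. It is inner only if $w\rho^t$ is linear, that is, only if $m\mid t$ and hence $\sigma^{dt}=1$.

\emph{No other element does.} Suppose that $\eta=w\sigma^e$ gives an automorphism. Comparing the orders of $a_0$ and $a_e$ shows that $d\mid e$, so we may assume that $e=0$. The automorphism then raises $b_i$ and $c_i$ to the power $\kappa_i=(-1)^{w_i}$. It therefore normalises $\Alt(\Lambda)$, and acts on it as conjugation by some $\pi\in\Sym(\Lambda)$, since $|\Lambda|>6$. The permutation $\pi$ fixes $\infty$, which is the only point moved by both $b_0$ and $b_1$.

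The element $b_0c_1\cdots c_{r-1}$ sends $\infty$ to the point $\beta=[0;0\dots0]$, where the word has length $r$. This word is $0$-good, so $c_0$ moves $\beta$. Hence $c_0$ also moves $\beta^\pi$, which is the image of $\infty$ under $b_0^{\kappa_0}c_1^{\kappa_1}\cdots c_{r-1}^{\kappa_{r-1}}$.

Suppose that $w\notin W$, and let $\epsilon=w_0\dots w_{l-1}$ be the shortest prefix of $w$ that is not $0$-good. Then $2\leq l\leq r$, and the first $l$ factors of the last product send $\infty$ to $[0;\epsilon]$. The only $3$-cycle moving this point has colour $l-1$. So $[0;\epsilon]$ is fixed by $c_l,\dots,c_{r-1}$ and by $c_0$. Thus $\beta^\pi=[0;\epsilon]$ is fixed by $c_0$, a contradiction.
\end{proof}

\begin{Lemma}\label{allk}
If $j\geq1$ and $T$ is as in Construction~$\ref{conAll}$, then there is a basic pair of oriented-cycle type with parameters $(T,2^jd,r)$.
\end{Lemma}

\begin{proof}
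Let $F$ be the free group on $x_i$, $i\in\Z_r$, and let $w\sigma^e\in Q$ act on $F$ by $x_i\mapsto x_{i+e}^{(-1)^{w_i}}$. Let $J$ be the kernel of the epimorphism $F\to T$ given by $x_i\mapsto a_i$. By Lemma~\ref{tuple} the stabiliser of $J$ in $Q$ is $H$, so $J$ has $k=2^jd$ images under $Q$. These are distinct normal subgroups with nonabelian simple quotient $T$. Hence
\[
N:=F\Big/\bigcap_{\eta\in Q}J^\eta\ \cong\ T^k,
\]
and $Q$ permutes the simple factors transitively. Put $G=N\rtimes Q$.

The elements of $Q$ which induce inner automorphisms of $N$ form a normal subgroup of $Q$. By Lemma~\ref{tuple} it lies in $W$, so it is trivial. Thus $C_G(N)=1$, and $N$ is the unique minimal normal subgroup of $G$.

Let $n$ be the image of $x_0$ in $N$. It is nontrivial and has odd order, because every $a_i$ does. An element $w\in S$ centralises $n$ if $w_0=0$ and inverts it if $w_0=1$. Both cases arise, since $S$ is nonzero and $\sigma$-invariant. As $\langle n,Q\rangle=G$, Lemma~\ref{split} completes the proof.
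\end{proof}

Proposition~\ref{rank} shows that groups of large rank cannot be avoided here, and it suggests the following question.

\begin{Problem}
For a given nonabelian simple group $T$, which of the pairs $(k,r)$ in Case 1(a) of Theorem~$\ref{main}$ occur with socle $T^k$?
\end{Problem}

\subsubsection{The unoriented type}

We need a generation lemma in which one generator is a prescribed involution. Counting the subgroups that normalise products of diagonal subgroups is a familiar method for groups with a unique minimal normal subgroup, see for example \cite{LM}. The use of fixed point ratios follows \cite[Section 3]{FGG}.

\begin{Lemma}\label{lift}
Let $G$ have a unique minimal normal subgroup $N\cong T^k$, with $T$ nonabelian simple and $G/N$ soluble. Suppose that $G=N\langle h,g_0\rangle$, where $h$ is an involution which does not normalise every simple factor of $N$. Then $G=\langle h,g\rangle$ for some $g\in Ng_0$.
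\end{Lemma}

\begin{proof}
Write $N=\prod_{\omega\in\Omega}T_\omega$. Conjugation by $y\in G$ gives isomorphisms $y_\omega:T_\omega\to T_{\omega^y}$. Choose $g\in Ng_0$ uniformly at random and put $X=\langle h,g\rangle$. The maps $g_\omega$ are independent, and each is uniformly distributed on a coset of the inner automorphisms. Let $t\geq1$ be the number of $2$-cycles of $h$ on $\Omega$, and fix a point $\alpha\in\Omega$ moved by $h$.

\emph{Step 1: $X\cap N$ projects onto $T_\alpha$ with probability at least $53/90$.} Form a connected multigraph on $\Omega$ with one edge for each $2$-cycle of $h$, and an edge from $\omega$ to $\omega^g$ for each $\omega$. Take a spanning tree containing all the $h$-edges. It omits $t+1\geq2$ of the $g$-edges, and two of these determine closed walks at $\alpha$. The walks give two elements of the stabiliser $X_\alpha$. Conditionally on the maps along the tree, these elements induce automorphisms of $T_\alpha$ that are independent and uniformly distributed on cosets of $T$.

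By Proposition~\ref{gen}(b), with probability at least $53/90$ the group induced by $X_\alpha$ contains $T$. Since $X_\alpha/(X\cap N)$ is soluble, the group induced by $X\cap N$ then contains $T$ too.

\emph{Step 2: reduction to diagonal subgroups.} Suppose that $X\cap N$ projects onto $T_\alpha$ but $X\neq G$. Apply Lemma~\ref{scott}, refine the partition to a system $\mathcal B$ of minimal blocks of size greater than $1$, and project onto the new blocks. We find that $X$ normalises a product $D=\prod_{B\in\mathcal B}D_B$ of full diagonal subgroups. The $N$-class $\mathcal C$ of $D$ is then $G$-invariant.

Each member of a $G$-invariant class $\mathcal C$ is normalised by $g$ with probability $1/|\mathcal C|$. So the probability of the event under consideration is at most $\sum_{\mathcal C}\mu(\mathcal C)$, where $\mu(\mathcal C)$ is the proportion of members of $\mathcal C$ normalised by $h$, and the sum is over all such classes for all such $\mathcal B$. It suffices to show that this sum is less than $53/90$.

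A subgroup $D$ determines isomorphisms $\phi_{\omega\omega'}:T_\omega\to T_{\omega'}$ for $\omega,\omega'$ in a common block, and its class is determined by their cosets modulo inner automorphisms. By minimality, the $G$-images of any one such pair $\{\omega,\omega'\}$ with $\omega\neq\omega'$ connect every block. So, for a given $\mathcal B$, an invariant class is determined by the coset of any single $\phi_{\omega\omega'}$. In particular there are at most $|\Out(T)|$ invariant classes.

\emph{Step 3: estimating the sum.} Let the blocks have size $b$, and let $D$ be a uniformly random member of $\mathcal C$. For any forest of pairs lying within blocks, the corresponding maps $\phi_{\omega\omega'}$ are independent and uniformly distributed on their cosets. If $h$ normalises $D$, then the following independent conditions hold.
\begin{itemize}
\item For each $2$-cycle $\{\omega,\omega^h\}$ inside a block, the automorphism $\iota_\omega=\phi_{\omega\omega^h}h_{\omega^h}$ of $T_\omega$ satisfies $\iota_\omega^2=1$. By Lemma~\ref{invol} this has probability at most $1/2$.
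\item For each pair of blocks interchanged by $h$, we have $D_{B^h}=D_B^h$. Such a pair accounts for $b$ of the $2$-cycles of $h$, and the probability is at most $|T|^{1-b}\leq(4/|T|)2^{-b}\leq2^{-b}$.
\end{itemize}

Let $B\in\mathcal B$ contain $\alpha$. Distinct minimal blocks through $\alpha$ meet only in $\alpha$. So at most one system has $\alpha^h\in B$. For that system, distinct classes give distinct cosets for $\iota_\alpha$, so by Lemma~\ref{invol} its total contribution is at most $1/2$.

For every other system $B^h\neq B$, so $B$ consists of points moved by $h$ and avoids $\alpha^h$. There are at most $2t-2$ such systems, and each of their classes has $\mu(\mathcal C)\leq(4/|T|)2^{-t}$. Since $(2t-2)2^{-t}\leq1/2$, they contribute at most $2|\Out(T)|/|T|\leq1/15$. The sum is therefore at most $1/2+1/15=51/90$, as required.
\end{proof}

\begin{Construction}\label{conUnor}
Let $T$, $k$ and $r$ satisfy one of (i)--(iii) of Theorem~\ref{unorT}. Write $D_r=\langle\rho,\eta\rangle$, with $\rho$ a rotation of order $r$ and $\eta$ a reflection. Choose a subgroup $H$ of index $k$ and a homomorphism $\theta:H\to\Out(T)$ as follows.
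\begin{enumerate}[(i)]
\item $H=\langle\rho^{k/2}\rangle$, and $\theta$ is injective.
\item $H=\langle\rho^k,\eta\rangle$, and $\ker\theta=\langle\eta\rangle$.
\item $H=\langle\rho^k,\eta\rangle$, $\theta$ is injective, and $\theta(\eta)$ is the image of an involution. This is possible by Lemma~\ref{dihout}.
\end{enumerate}
Inducing $\theta$ gives a homomorphism $D_r\to\Out(T)\wr S_k$, in which $H$ is the stabiliser of the first coordinate and acts on that coordinate by $\theta$. It is injective, because $\ker\theta$ is core-free. Let $G$ be the preimage of its image in $\Aut(T)\wr S_k$.
\end{Construction}

\begin{Lemma}\label{exunnon}
Let $G$ be as in Construction~$\ref{conUnor}$, and suppose that $k\geq2$ or that $|T|$ is larger than a suitable absolute constant. Then there is a graph $\Gamma$ such that $(\Gamma,G)$ is basic of unoriented-cycle type with parameters $(T,k,r)$.
\end{Lemma}

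\begin{proof}
The group $N=T^k$ is the unique minimal normal subgroup of $G$, and $G/N\cong D_r$. Let $\bar h=\eta\rho$ if $k$ is even, and $\bar h=\eta$ if $k$ is odd. In the first case no conjugate of $\bar h$ lies in $H$, so $\bar h$ fixes no coordinate. In the second case $\bar h$ fixes only the first coordinate, where its component $\theta(\eta)$ lifts to an automorphism of order at most $2$. Choosing mutually inverse lifts on the two points of each $2$-cycle, we lift $\bar h$ to an involution $h\in G$.

Let $g_0\in G$ map to a reflection which generates $D_r$ together with $\bar h$. If $k\geq2$, then $h$ moves a simple factor, and Lemma~\ref{lift} gives $g\in Ng_0$ with $G=\langle h,g\rangle$. If $k=1$, then (iii) holds, so $T$ is of Lie type and Proposition~\ref{gen}(c) gives such a $g$. Since $G$ is not dihedral, $g^2\neq1$. The result follows from Lemma~\ref{recognise}(b).
\end{proof}

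\end{document}
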